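\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\title{Spectral projectors on generic tori beyond the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the $L^2\to L^p$ norm of the projector on a spectral window of width $\delta$ at frequency $\lambda$, on generic flat tori of dimension $d\geq5$. Germain and Rydin Myerson conjectured the optimal bound for $\delta>\lambda^{1-d+\epsilon}$, and proved it in a range which stops at $\delta=\lambda^{1-d/2}$. For $p=\infty$ we reach $\lambda^{3-d+\epsilon}$. In high dimension we reach $\lambda^{1-d+O(1/d)}$, and $\lambda^{1-d+O(1)}$ for rectangular tori. We also enlarge the range for finite $p$, on both sides of the critical exponent. The full conjecture remains open.
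\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Boundedness of spectral projectors}

A flat torus is described by a positive definite form $Q(k)=\sum\beta_{ij}k_ik_j$ on $\R^d$. For $\lambda\geq2$ and $0<\delta\leq1$, let $P_{\lambda,\delta}$ be the orthogonal projector of $L^2(\R^d/\Z^d)$ on the frequencies in
\[
S_{\lambda,\delta}=\{k\in\Z^d:|\sqrt{Q(k)}-\lambda|\leq\delta\}.
\]
We are interested in its norm from $L^2$ to $L^p$, which also controls the projectors defined by smooth cutoffs. We write
\[
V=\lambda^{d-1}\delta,\qquad p_{ST}=\frac{2(d+1)}{d-1},
\]
so that $V$ is comparable to the volume of the shell. Two estimates hold on every torus. The first is due to Sogge~\cite{Sogge}, and the second follows from $\ell^2$ decoupling~\cite{BD,GM1}:
\begin{align}
\|P_{\lambda,1}\|_{2\to p}&\lesssim\lambda^{\frac{d-1}2-\frac dp}\qquad(p\geq p_{ST}),\label{sogge}\\
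\|P_{\lambda,\delta}\|_{2\to p_{ST}}&\lesssim\lambda^\epsilon(1+\lambda\delta)^{1/p_{ST}}.\label{dec}
\end{align}

\subsection{Spectral projectors on generic tori}

\subsubsection{Two families of tori}
\begin{df}
A statement holds for \emph{generic tori} if it holds for Lebesgue-almost every positive definite matrix $\beta$. It holds for \emph{generic rectangular tori} if it holds for almost every positive definite diagonal $\beta$.
\end{df}

\subsubsection{The conjecture}
Germain and Rydin Myerson~\cite{GM2} conjectured that, generically,
\begin{equation}\label{conj}
\|P_{\lambda,\delta}\|_{2\to p}\lesssim1+(\lambda\delta)^{\frac{d-1}2(\frac12-\frac1p)}+V^{1/2}\lambda^{-d/p}\qquad\text{if }V>\lambda^\epsilon.
\end{equation}
For $\delta\leq\lambda^{-1}$, the critical volume is $V=\lambda^{2d/p}$. Below it the predicted bound is $O(1)$, and above it the predicted bound is
\begin{equation}\label{F}
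\|P_{\lambda,\delta}\|_{2\to p}\lesssim V^{1/2}\lambda^{-d/p}.
\end{equation}
Their main theorem \cite[Theorem 1.2]{GM2} proves \eqref{F}, for both families and $p>p_{ST}$, for certain $\delta>\lambda^{-1}$, and for those $\delta<\lambda^{-1}$ such that
\begin{equation}\label{old}
V>\lambda^{\frac d2+\frac{d(d-3)}{p(d-1)}+\epsilon}.
\end{equation}
The exponent $d/2$ comes from square-root cancellation in Weyl sums.

\subsubsection{Known results if $p=\infty$}
Here \eqref{F} says that $\#S_{\lambda,\delta}\lesssim V$.
\begin{itemize}
\item The number of lattice points in $\{Q\leq\lambda^2\}$ equals the volume up to $O(\lambda^{d/2+\epsilon})$ for generic diagonal forms with $d\geq4$ (Jarn\'ik~\cite{Jarnik}), and for generic forms (Schmidt~\cite{S60}). This again gives the range $V>\lambda^{d/2+\epsilon}$.
\item For thinner shells, \cite[Theorem 6.1]{GM2} gives bounds which lose a power of $\lambda$. At $V=1$ they yield roughly $\#S_{\lambda,\delta}\lesssim\lambda^{\sqrt d}$.
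\item Correlations of the eigenvalues were studied by Sarnak~\cite{Sarnak}, VanderKam~\cite{VK} and Blomer--Li~\cite{BL}. These are averages over the spectrum, whereas \eqref{conj} concerns every window.
\item Rogers' formula~\cite{Rogers} was applied to the count in a ball of given radius by Holmin~\cite{Holmin} and Str\"ombergsson--S\"odergren~\cite{SS}.
\end{itemize}

\subsubsection{Known results if $p<\infty$}
The problem for eigenfunctions was posed by Bourgain~\cite{B93}. Recent progress includes \cite{GMP} in dimension three, \cite{Pezzi} for large $p$ on the square torus, and \cite{XZ} for eigenfunctions in dimension two. These works concern square or arbitrary tori, where the natural range is $\delta\geq\lambda^{-1}$. We know of no improvement of \eqref{old}.

\subsection{A new range through Rogers' formula}

Let $n$ be the largest even integer less than $d$. Put $\theta(\infty)=2d/(n+2)$, and
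\[
\theta(p)=\frac{2d(2n-p)_++4d(p-p_{ST})}{p_{ST}(2n-p)_++(n+2)(p-p_{ST})}\qquad(p_{ST}<p<\infty).
\]

\begin{thm}\label{A}
Let $d\geq5$, $p_{ST}<p\leq\infty$ and $\theta(p)<d-2$. For generic tori, \eqref{F} holds whenever $V\geq\lambda^{\theta(p)+\epsilon}$.
\end{thm}

In particular, the conjecture holds for $p=\infty$ and $V\geq\lambda^{2+\epsilon}$. If $d\geq7$, it also holds for all $p\geq2n$ and $V\geq\lambda^{4+\epsilon}$. For $d\geq11$, one checks that $\theta(p)$ is smaller than the exponent in \eqref{old} whenever the latter is below $d-2$.

As in \cite{B93,GM2}, we split off a part of the projector governed by \eqref{sogge} and interpolate for the rest. The new input is a bound for the $n$-th moment of the remaining kernel over the space of lattices.

\subsection{An additive approach for even exponents}

The next result enters the region below the critical volume. It also improves Theorem~\ref{A} for $p>4$ in high dimension.

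\begin{thm}\label{B}
Let $q\geq4$ be an even integer, and let $d$ be large enough in terms of $q$. For generic tori:
\begin{itemize}
\item[(i)] if $2\leq p\leq q$ and $V\leq\lambda^{\frac{2d}q-21q}$, then $\|P_{\lambda,\delta}\|_{2\to p}\lesssim\lambda^\epsilon$;
\item[(ii)] if $q+\frac{24q^3}d\leq p<\infty$ and $V\geq\lambda^{\frac{4d}{p+q}+5}$, then \eqref{F} holds.
\end{itemize}
\end{thm}

For $p$ near $q$, both thresholds are within a factor $\lambda^{O_q(1)}$ of the critical volume. To compare with \eqref{old}, write $V=\lambda^{ad}$ with $0<a<1$, and let $d\to\infty$. Then \eqref{old} becomes $a>\frac12+\frac1p$. Theorems~\ref{A} and~\ref{B} give the conjecture, up to $\lambda^\epsilon$, outside the regions
\begin{equation}\label{gap}
q\leq p\leq q+2,\qquad\frac2{q+2}\leq a\leq\frac4{p+q}\qquad(q=2,4,6,\dots).
\end{equation}

\subsection{A sieve for $p=\infty$ and $\delta$ near the mean spacing}

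\begin{thm}\label{C}
Let $d$ be sufficiently large. For all $\lambda\geq2$ and $0<\delta\leq1$,
\[
\#S_{\lambda,\delta}\lesssim
\begin{cases}
V+\lambda^{6000/d}&\text{for generic tori},\\
V+\lambda^{130}&\text{for generic rectangular tori}.
\end{cases}
\]
\end{thm}

The constants have not been optimized. Rogers' formula only provides moments of order less than $d$, whereas the first bound needs order about $d^2$. We truncate such moments to tuples of points whose quadratic monomials are linearly independent. An inequality of Bonferroni type shows that only the first dependence in a tuple has to be estimated. Sorting tuples by the rank of their monomials is an idea used in \cite{VK,GM2,BL}.

\subsection{What remains open}

We do not prove \eqref{conj} in full. The regions \eqref{gap} remain, as does the loss $\lambda^\epsilon$ in Theorem~\ref{B}(i). For $p=\infty$, the volumes below the thresholds of Theorems~\ref{A} and~\ref{C} are open. We obtain nothing new for $d\leq4$, or for rectangular tori with $p<\infty$.

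\section{Notations}

Implicit constants may depend on $d,p,q,\epsilon$, and on $\beta$ in almost-everywhere statements. When we integrate over $\beta$, they are uniform on compact sets of positive definite matrices. The value of $\epsilon$ may change from line to line. We write $e(x)=e^{2\pi ix}$, and $m(D)$ for the Fourier multiplier with symbol $m$.

We regard $\beta$ as the vector $(\beta_{ij})_{i\leq j}$, and write $Q(k)=\beta\cdot\nu(k)$ with
\[
\nu(k)=\big((k_i^2)_i,(2k_ik_j)_{i<j}\big).
\]
For rectangular tori, $\beta=(\beta_{ii})_i$ and $\nu(k)=(k_i^2)_i$. The bilinear form associated with $Q$ is $Q(k,k')$.

The $TT^*$ identity and the Cauchy--Schwarz inequality in Fourier space give
\begin{equation}\label{dom}
\|P_{\lambda,\delta}\|_{2\to p}^2=\|P_{\lambda,\delta}\|_{p'\to p},\qquad
\|m_1(D)\|_{p'\to p}\leq\|m_2(D)\|_{p'\to p}\ \text{ if }|m_1|\leq m_2.
\end{equation}
Covering one shell by others, we deduce that
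\begin{equation}\label{cover}
\|P_{\lambda,\delta}\|_{2\to p}^2\lesssim\Big(1+\frac\delta{\delta_0}\Big)\sup_{|\lambda'-\lambda|\leq2}\|P_{\lambda',\delta_0}\|_{2\to p}^2.
\end{equation}
Thus \eqref{F} passes from thin shells to thicker ones. It also suffices to prove it when $\delta$ is a power of two and $\lambda\in\delta\Z$. We call such pairs $(\lambda,\delta)$, with $V\geq1$, \emph{grid pairs}.

\section{Moments over the space of lattices}\label{sec:mom}

Our statements are invariant under scaling $Q$. We may therefore write $Q(k)=|gk|^2$ with $\det g=1$, and take the frequencies in $\Lambda=g\Z^d$. A property of $Q$ which holds for Haar-almost every $\Lambda$ holds for generic tori. Let $\E$ be the mean over unimodular lattices.

\subsection{Rogers' formula}

For a rational subspace $W\subset\R^n$, let $H(W)$ be the covolume of $W\cap\Z^n$, with $H(\{0\})=1$. Let $W^d\subset(\R^d)^n$ be the space of $d\times n$ matrices with rows in $W$, equipped with Euclidean measure.

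\begin{thm}[Rogers, Schmidt]\label{rogers}
For every $n$, there are $O(T^n)$ rational subspaces of $\R^n$ with $H(W)\leq T$. If $n<d$ and $F$ is a Schwartz function, then
\[
\E\sum_{v\in\Lambda^n}F(v)=\sum_{W}H(W)^{-d}\int_{W^d}F .
\]
\end{thm}

See \cite{Rogers,S57,S67}, and \cite[Sections 2--3]{GSV} for the formulation with heights.

\begin{lem}\label{moment}
Let $n<d$ be even and $0<s\leq1\leq B$. If a Schwartz function $f$ satisfies
\[
\|f\|_\infty\lesssim1,\quad\|f\|_1\lesssim B,\quad\|\widehat f\|_\infty\lesssim B^{1/2}s^{d/2},\quad\|\widehat f\|_1\lesssim B^{1/2}s^{-d/2},
\]
then $\E|\sum_{v\in\Lambda}f(v)|^n\lesssim B^{n/2}$.
\end{lem}

\begin{proof}
Let $F$ be the tensor product of $n/2$ copies of $f$ and $n/2$ copies of $\bar f$. Since $\sum_WH(W)^{-d}<\infty$, it is enough to bound each $\int_{W^d}F$ by $B^{n/2}$.

Let $m=\dim W$. Some $m$ coordinates parametrize $W$ with Jacobian $\sim1$, so the integral is $\lesssim\|f\|_1^m\|f\|_\infty^{n-m}\lesssim B^m$. This suffices if $m\leq n/2$. If $m>n/2$, apply the same argument on the Fourier side:
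\[
\Big|\int_{W^d}F\Big|=\Big|\int_{(W^\perp)^d}\widehat F\Big|\lesssim\|\widehat f\|_1^{n-m}\|\widehat f\|_\infty^m\lesssim B^{n/2}s^{d(2m-n)/2}\leq B^{n/2}.\qedhere
\]
\end{proof}

\subsection{The oscillatory part of the projector}

Let $\sigma_\lambda$ be the surface measure on the sphere of radius $\lambda$, and write $\psi_s=s^{-d}\psi(\cdot/s)$. For $\psi$ in a bounded set of Schwartz functions, $s\leq1$ and any $J$,
\begin{equation}\label{sphere}
|s\,\sigma_\lambda*\psi_s(v)|\lesssim_J\Big(1+\frac{||v|-\lambda|}s\Big)^{-J},\qquad|\widehat{\sigma_\lambda}(\xi)|\lesssim\Big(\frac\lambda{|\xi|}\Big)^{\frac{d-1}2}.
\end{equation}
Fix a Schwartz function $\varphi\geq0$, with $\varphi\geq1$ on $B(0,2)$ and $\widehat\varphi$ supported in $B(0,1)$. Fix a smooth function $\chi$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. For a grid pair, put
\[
M=\delta\,\sigma_\lambda*\varphi_\delta,\qquad\widehat{M^\flat}=\chi\widehat M,\qquad M^\sharp=M-M^\flat,\qquad K(x)=\sum_{v\in\Lambda}M^\sharp(v)e(x\cdot v).
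\]
Then $M\geq0$, and $M\gtrsim1$ on the shell. Moreover $|M^\flat(v)|\lesssim\delta(1+||v|-\lambda|)^{-J}$. By \eqref{sogge} and \eqref{dom},
\begin{equation}\label{flat}
\|M^\flat(D)\|_{p'\to p}\lesssim V\lambda^{-2d/p}\quad(p\geq p_{ST}),\qquad\sum_{v\in\Lambda}|M^\flat(v)|\lesssim V.
\end{equation}
Define
\[
\cR(p)=\frac{\|M^\sharp(D)\|_{p'\to p}}{V\lambda^{-2d/p}}.
\]
By the Riesz--Thorin theorem, $\log\cR(p)$ is a convex function of $1/p$. By \eqref{flat}, the bound $\cR(p)\lesssim1$ implies \eqref{F} for $p\geq p_{ST}$. Conversely, $|M^\sharp|\leq M+|M^\flat|$ and the decay in \eqref{sphere} give
\begin{equation}\label{Rq}
\cR(q)\lesssim1+\frac{\lambda^{2d/q}}V\sup_{\lambda/2\leq\lambda'\leq2\lambda}\|P_{\lambda',\delta}\|^2_{2\to q}\qquad(q\geq p_{ST}).
\end{equation}

\begin{prop}\label{kernel}
Let $n<d$ be even. For generic tori and all grid pairs,
\begin{equation}\label{K}
|K(0)|+\|K\|_{L^n}\lesssim\lambda^\epsilon V^{1/2}(\lambda^d/V)^{1/n}.
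\end{equation}
Consequently,
\begin{equation}\label{Rp}
\cR(p)\lesssim\lambda^{\frac{2d}n+\epsilon}V^{-\frac12-\frac1n}\qquad(2n\leq p\leq\infty).
\end{equation}
\end{prop}

\begin{proof}
We have $M^\sharp=\sum_s(\delta/s)f_s$, where $s$ runs over the powers of two in $[\delta,\frac12]$ and
\[
\widehat{f_s}(\xi)=s\,\widehat{\sigma_\lambda}(\xi)\,\widehat\varphi(\delta\xi)\,[\chi(s\xi)-\chi(2s\xi)].
\]
This is supported where $|\xi|\sim1/s$. By \eqref{sphere}, $f_s$ satisfies the hypotheses of Lemma~\ref{moment} with $B=\lambda^{d-1}s$. So does $v\mapsto f_s(v)e(x\cdot v)$, for any $x\in\R^d$. Minkowski's inequality gives
\[
(\E|K(x)|^n)^{1/n}\lesssim\sum_s\frac\delta s(\lambda^{d-1}s)^{1/2}\lesssim V^{1/2}.
\]
For given $\delta$, a dyadic interval contains $O(\lambda^d/V)$ grid values of $\lambda$. Sum $|K(0)|^n+\int_{|x|\leq R}|K|^n$ over these values, and apply Appendix~\ref{app} for each integer $R$. This proves \eqref{K}, since a large ball contains a fundamental domain of the dual lattice.

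The frequencies $|v|>2\lambda$ contribute $O(\lambda^{-J})$ to $K$. The inequalities of Young and Bernstein therefore give, for $p\geq2n$,
\[
\|M^\sharp(D)\|_{p'\to p}\leq\|K\|_{L^{p/2}}\lesssim\lambda^{\frac dn-\frac{2d}p}\|K\|_{L^n}+\lambda^{-J},
\]
and \eqref{Rp} follows.
\end{proof}

\section{Proof of Theorem~\ref{A}}

By \eqref{cover}, we may consider grid pairs with $V\sim\lambda^v$, where $\theta(p)<v<d-2$.

\step{Step 1: $p=\infty$.} By \eqref{flat} and \eqref{K},
\[
\#S_{\lambda,\delta}\lesssim\sum_{\Lambda}M\lesssim V+\lambda^{\frac dn+\epsilon}V^{\frac12-\frac1n}.
\]
This is $O(V)$, because $v>2d/(n+2)$.

\step{Step 2: $2n\leq p<\infty$.} Now $v>4d/(n+2)$, so \eqref{Rp} gives $\cR(p)\lesssim1$.

\step{Step 3: $p_{ST}<p<2n$.} Let $q=p_{ST}$. We have $\lambda\delta\lesssim1$ and $d-2<2d/q$. Hence \eqref{dec} and \eqref{Rq} give $\cR(q)\lesssim\lambda^{2d/q-v+\epsilon}$. Interpolating with \eqref{Rp} at $2n$, we find $\cR(p)\lesssim\lambda^{\kappa+\epsilon}$, where
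\[
\kappa=\frac{(2n-p)(2d-qv)+(p-q)(4d-(n+2)v)}{p(2n-q)}.
\]
This is negative exactly when $v>\theta(p)$.\qed

\section{Some linear algebra}

In this section $\beta$ ranges over a compact set $\cB$ of positive definite matrices, and $\nu(k)$ is identified with $k\otimes k$.

\begin{lem}\label{vol}
If $b_1,\dots,b_\rho$ are linearly independent integer vectors, then the set of $\beta\in\cB$ with $|\beta\cdot b_i|\leq\eta$ for all $i$ has measure $O(\eta^\rho)$.
\end{lem}

\begin{proof}
Some $\rho\times\rho$ minor is a nonzero integer. Integrate first in the corresponding coordinates.
\end{proof}

\begin{lem}\label{ver}
{\rm(i)} Let $k_1,\dots,k_w$ be independent modulo a subspace $U$. Then the $\nu(k_i)$ are independent modulo the span of $\nu(U)$. Suppose that $k\in U+\sum\R k_i$, and that $\nu(k)$ lies in the span of $\nu(U)$ and the $\nu(k_i)$. Then $k\in U$, or $k$ is a multiple of some $k_i$.

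{\rm(ii)} (Castelnuovo) Consider $2w-1$ points of a $w$-dimensional space, any $w$ of which are independent. Their images under $\nu$ are independent.
\end{lem}

\begin{proof}
The first claim in (i) is clear. For the second, write $k=u+\sum a_ik_i$. The mixed terms of $k\otimes k$ must vanish, so $a_ia_j=0$ for $i\neq j$, and $a_iu=0$ for all $i$.

For (ii), fix one point and split the others into two groups of $w-1$. The product of the linear forms vanishing on these groups vanishes at all the points except the chosen one.
\end{proof}

\begin{lem}\label{curve}
There is an absolute constant $C_0$ with the following property. Let $Y$ be a set of lattice points of size $O(\lambda)$, on which $Q$ oscillates by at most $\lambda^{-C_0}$. If $Y$ has rank at most $3$ and $\nu(Y)$ has rank at most $5$, then $\#Y\lesssim\lambda^\epsilon$.
\end{lem}

\begin{proof}
A three-dimensional space containing $Y$ projects onto three of the coordinates with bounded inverse. We may therefore assume that $d=3$, and also that $Y\neq\{0\}$ and $\lambda$ is large. Below, $C$ denotes absolute constants.

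The forms which are constant on $Y$ make up a subspace, defined by integer equations of size $O(\lambda^2)$. By Cramer's rule, it has an integer basis of size $\lambda^C$, and it passes within $\lambda^{C-C_0}$ of $Q$. If $C_0$ is large, it thus contains a positive definite integer form $A$ of size $\lambda^C$, equal to some $a>0$ on $Y$. Since $\nu(Y)$ has rank at most $5$, there is also a nonzero integer form $B$ of size $\lambda^C$ which vanishes on $Y$.

Let $\kappa$ be a nonzero eigenvalue of $A^{-1}B$. The form $B-\kappa A$ has rank at most two, and equals $-\kappa a\neq0$ on $Y$. Completing the square and clearing denominators gives linear forms $L,L'$ with
\[
L(y)L'(y)=b\neq0\qquad(y\in Y).
\]
Here $b$ and the coefficients of $L,L'$ are algebraic integers in a field of degree at most $6$, with all conjugates bounded by $\lambda^C$.

We use the divisor bound in such a field, as in \cite{Chang}. The ideal $(b)$ has $O(\lambda^\epsilon)$ divisors. Each of them has $O(\log^5\lambda)$ generators with conjugates bounded by $\lambda^C$. This is uniform in the field, because by Northcott's theorem the logarithmic embeddings of units of bounded degree are uniformly separated.

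Hence $L$ takes $O(\lambda^\epsilon)$ values on $Y$. The points of $Y$ with a given value are either at most two, or span an affine plane. On that plane, the equation $A=a$ reduces to $x^2+mx'^2=h$ in integers, with $1\leq m\leq\lambda^C$ and $h\leq\lambda^C$. This has $O(\lambda^\epsilon)$ solutions.
\end{proof}

\section{Proof of Theorem~\ref{B}}

Put
\[
r=q/2,\qquad c=40r,\qquad\ell=d-\frac dr+c,\qquad\eta=\lambda^{-\ell},\qquad w_0=\frac{2d}c+r.
\]
Take $d$ so large that $w_0\leq\min(d/30,d/r-c)$ and $C_0+1\leq\ell<d$. Let $\lambda$ be a large power of two.

Let $S$ be any set of nonzero lattice points of size $O(\lambda)$, contained in one closed orthant, on which $Q$ oscillates by at most $\eta$. A shell as in (i), of radius $\sim\lambda$, is a union of $O(1)$ such sets. We claim that generically, uniformly in $S$ and $m$, the equation
\begin{equation}\label{sum}
k_1+\dots+k_r=m,\qquad k_i\in S,
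\end{equation}
has $O(\lambda^\epsilon)$ solutions. This implies (i) by Rudin's argument~\cite{Rudin}: if $\widehat f$ is supported in $S$, the Cauchy--Schwarz inequality gives $\|f^r\|_2^2\lesssim\lambda^\epsilon\|f\|_2^{2r}$.

We exclude configurations of points as follows. Suppose that each member of a family imposes $\rho$ independent conditions $|\beta\cdot b_i|\lesssim\eta$. Suppose also that the size of the family, multiplied by $\eta^\rho$, is bounded by a negative power of $\lambda$. Then, by Lemma~\ref{vol} and Appendix~\ref{app}, generically no member occurs for large $\lambda$. To count configurations, we use that a $w$-dimensional subspace contains $O(\lambda^w)$ lattice points of size $O(\lambda)$.

\step{Step 1: the solutions lie in a subspace of dimension at most $w_0$.}
Start with $U_0=\R m$. As long as possible, choose a solution of \eqref{sum} which is not contained in $U_{j-1}$, and let $U_j$ be the span of $U_{j-1}$ and this solution. The dimension increases by some $w_j\in[1,r-1]$.

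The $r$ new vectors $\nu(k_i)$ have rank at least $w_j+1$ modulo the span of $\nu(U_{j-1})$. Otherwise, by Lemma~\ref{ver}(i), each $k_i$ lies in $U_{j-1}$ or is a multiple of one of $w_j$ points which are independent modulo $U_{j-1}$. The multiples are positive, since $S$ lies in an orthant. This contradicts $\sum k_i\in U_{j-1}$.

Suppose that the process runs for $t=\lfloor2d/(rc)\rfloor+1$ steps. Note that $\dim U_t\leq w_0$. Taking differences of the values of $Q$, we obtain $\sum(w_j+1)-1$ independent conditions. At step $j$, there are $w_j$ free points, $r-1-w_j$ further points lie in $U_j$, and the last point is determined by \eqref{sum}. Including the choice of $m$, the total measure is
\[
\lesssim\lambda^d\eta^{-1}\prod_{j=1}^t(\lambda^d\eta)^{w_j}\lambda^{(r-1-w_j)w_0}\eta\leq\lambda^{d+\ell}\big(\lambda^{(r-1)(d/r-c)-\ell}\big)^t=\lambda^{d+\ell-rct}.
\]
The exponent is negative, so generically the process stops earlier.

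\step{Step 2: extracting a configuration.}
Let $Y$ be a set of more than $\lambda^\epsilon$ lattice points of size $O(\lambda)$, of rank at most $w_0$, on which $Q$ oscillates by $O(\eta)$. We claim that $Y$ contains $\rho$ points which span a space $W$ of dimension $w$ and have independent images under $\nu$, where
\begin{equation}\label{wrho}
(w,\rho)=(3,6),\qquad\text{or}\qquad4\leq w\leq w_0\ \text{ and }\ \rho=2w-1.
\end{equation}
Choose a subspace $W$ of minimal dimension $w$ such that $\#(Y\cap W)\geq\lambda^{\epsilon(w+1)/(d+1)}$. If $w\leq3$, Lemma~\ref{curve} forces $\nu(Y\cap W)$ to have rank $6$. If $w\geq4$, note that each proper subspace of $W$ contains a proportion at most $\lambda^{-\epsilon/(d+1)}$ of $Y\cap W$. We can therefore select points one at a time so that Lemma~\ref{ver}(ii) applies.

There are $O(\lambda^{dw+w(\rho-w)})$ configurations of this kind.

\step{Step 3: the case $r\geq3$.}
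Let $Y$ be the set of all points which occur in solutions of \eqref{sum}. If $\#Y>\lambda^\epsilon$, Steps 1 and 2 give a configuration which imposes $\rho-1$ conditions. It is excluded provided that
\[
dw+w(\rho-w)<\ell(\rho-1).
\]
Since $\ell\geq2d/3+c$, this holds for $w=3$ and $w=4$. For $w\geq5$, the left side divided by $\rho-1$ is at most $5d/8+d/60<2d/3$.

\step{Step 4: the case $r=2$.}
Let $Y$ be the set of differences $y=k_1-k_2$ of solutions. Each $y$ determines its solution, and
\[
Q(y)=2Q(k_1)+2Q(k_2)-Q(m),\qquad Q(y,m)=Q(k_1)-Q(k_2)=O(\eta).
\]
Thus Step 2 applies if $\#Y>\lambda^\epsilon$.

We have $m\notin W$. Otherwise, by Cramer's rule, $m$ would be a combination of points of $Y$ with coefficients $O(\lambda^w)$. This would give $Q(m)\lesssim\lambda^w\eta$, which is impossible for a nonzero lattice point.

The conditions $Q(y,m)=O(\eta)$, for $y$ in a basis of $W$, are therefore independent of the previous $\rho-1$ conditions. Including the choice of $m$, we need
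\[
d(w+1)+w(\rho-w)<\ell(\rho-1+w).
\]
Since $\ell=d/2+c$, this holds for $w=3$ and $w=4$. For $w\geq5$, the left side divided by $3w-2$ is at most $6d/13+d/90<d/2$. This completes the proof of (i).

\step{Step 5: proof of (ii).}
By \eqref{cover}, we may take a grid pair with $V\sim\lambda^v$, where $v=\frac{4d}{p+q}+5$. Part (i), together with \eqref{cover} and \eqref{Rq}, gives
\[
\cR(q)^q\lesssim\lambda^{\max(2d-qv,\,21q^2)+\epsilon}\leq\lambda^{2d\frac{p-q}{p+q}+\epsilon}.
\]
The last inequality uses $p-q\geq24q^3/d$. Apply \eqref{Rp} with $n\geq d-2$, so that $2d/n<5/2$. It gives $\cR(\infty)\lesssim\lambda^{-\frac{2d}{p+q}-\kappa}$ for some $\kappa>0$. Hence $\cR(p)^p\leq\cR(q)^q\cR(\infty)^{p-q}\lesssim1$.\qed

\section{Proof of Theorem~\ref{C}}

\subsection{A sieve inequality}

Let $\Omega$ be a finite set. Suppose that we are given a nonempty family of subsets, called \emph{independent}, which is closed under taking subsets. A tuple, possibly with repetitions, is \emph{admissible} if its entries form an independent set.

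For $k\in\Omega$, let $X_k,z_k,u_k$ be real numbers with $0\leq u_k\leq z_k$ and $|X_k-z_k|\leq C_1u_k$. Given $V>0$, put
\[
Y=\sum X_k,\qquad\Gamma=V+\sum u_k,\qquad\Phi_j=\sum_{(k_1,\dots,k_j)\text{ admissible}}X_{k_1}\cdots X_{k_j}.
\]
Let $R_j$ be the sum of $z_{k_1}\cdots z_{k_j}$ over the tuples which are not admissible, but whose first $j-1$ entries are.

\begin{lem}\label{sieve}
Let $n$ be even, and $\mathcal E=\sum_{j=1}^n\Gamma^{n-j}R_j$. There is a constant $C=C(n,C_1)$ such that
\[
\Phi_n+C\mathcal E\geq\min(|Y|,V)^n.
\]
\end{lem}

\begin{proof}
Define $\Psi_j$ like $\Phi_j$, with $z$ in place of $X$, and let $Z=\sum z_k$. Then $\Phi_0=\Psi_0=1$, and
\begin{equation}\label{rec}
Z\Psi_j=\Psi_{j+1}+R_{j+1},\qquad|Y\Phi_j-\Phi_{j+1}|\lesssim R_{j+1}.
\end{equation}
Let $\Theta=\sum_{j<n}\Gamma^{n-j}\Psi_j$, so that $\Theta\geq V^n$. Expand $X_k=z_k+(X_k-z_k)$ in $\Phi_n$. Subtuples of admissible tuples are admissible, so $\Phi_n\geq\Psi_n-C_2\Theta$ for some $C_2=C_2(n,C_1)$.

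If $Z\leq(C_2+2)\Gamma$, then $|Y|\lesssim\Gamma$. Iterating the second relation in \eqref{rec} gives $|\Phi_n-Y^n|\lesssim\mathcal E$, which suffices.

If $Z>(C_2+2)\Gamma$, multiply the first relation by $\Gamma^{n-j-1}$ and sum over $j<n$. This gives $(C_2+2)\Theta\leq\Theta+\Psi_n+\mathcal E$. Hence $\Phi_n+\mathcal E\geq\Theta\geq V^n$.
\end{proof}

\subsection{Integrating over $\beta$}

Let $\lambda$ be a large power of two. We choose the parameters as follows.
\begin{itemize}
\item For generic tori, $V=\lambda^{6000/d}$, and $n$ is the largest even integer not exceeding $d^2/2500$.
\item For rectangular tori, $V=\lambda^{130}$, and $n$ is the largest even integer not exceeding $d/32$.
\end{itemize}
In both cases $V^{n/2}\geq\lambda^d$ for large $d$. Put $\eta=V\lambda^{2-d}\leq\lambda^{-15}$, and fix $E\sim\lambda^2$.

Let $\cB$ be a ball in the parameter space, such that the closure of $2\cB$ consists of positive definite forms. Let $0\leq\omega\leq1$ be smooth, supported in $\cB$, and equal to $1$ on $\frac12\cB$.

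Let $\Omega$ be the set of nonzero lattice points of size at most $C\lambda$, where $C$ is large enough to contain all the shells considered. We keep one point from each pair $\pm k$ or, in the rectangular case, only the points with nonnegative coordinates. Call $A\subset\Omega$ independent if
\[
\Big|\sum_{k\in A}t_k\nu(k)\Big|\geq\lambda^{-14}\max|t_k|\qquad\text{for all real }(t_k).
\]

Let $\pi$ be the function supported in $[-\lambda^{-15},\lambda^{-15}]$, equal there to a polynomial of degree at most $dn$, whose moments up to order $dn$ are those of $\mathbf 1_{[-\eta,\eta]}$. By scaling, $|\pi|\lesssim\eta\lambda^{15}$. Define
\begin{gather*}
x_k=\mathbf 1_{|Q(k)-E|\leq\eta},\qquad u_k=\eta\lambda^{15}\,\mathbf 1_{|Q(k)-E|\leq\lambda^{-15}},\\
z_k=x_k+u_k,\qquad X_k=x_k-\pi(Q(k)-E).
\end{gather*}
Lemma~\ref{sieve} applies to these numbers, and $z_k\leq2$.

\begin{lem}\label{near}
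If $F$ is a subspace of dimension at most $n$, then $O(\lambda^{d-17})$ points $k\in\Omega$ satisfy $\operatorname{dist}(\nu(k),F)\leq\lambda$.
\end{lem}

\begin{proof}
In the rectangular case, $F$ is parametrized with bounded inverse by at most $n$ coordinates. Once these $k_i$ are fixed, each remaining $k_i^2$ lies in an interval of length $O(\lambda)$. This leaves $O(\lambda^{(d+n)/2})$ points.

In the general case, take $34$ disjoint blocks of $b=\lfloor d/34\rfloor$ variables. Since $b(b+1)/2>n$, each block carries a quadratic form $h\in F^\perp$ of norm one, and $|h(k)|\leq\lambda$. We have $|h(v)|\gtrsim1$ for some $v$ of the form $e_i$ or $e_i+e_j$. On each lattice line of direction $v$, the inequality $|h|\leq\lambda$ has $O(\lambda^{1/2})$ solutions. Thus each block saves a factor $\lambda^{1/2}$.
\end{proof}

\begin{lem}\label{remove}
Fix balls $\cB'\subsetneq\cB''\subset2\cB$, concentric with $\cB$. Let $A\subset\Omega$ have at most $n$ elements, and let $G\geq0$ be a function of $(Q(k))_{k\in A}$. Let $D_k$ be the distance from $\nu(k)$ to the span $F$ of $\nu(A)$. Then
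\begin{gather}
\int_{\cB'}Gz_k\,d\beta\lesssim V\lambda^{16-d}\int_{\cB''}G\,d\beta\qquad\text{if }D_k\geq\lambda^{-14},\label{one}\\
\int_{\cB'}G\Big(\Gamma+\sum_{D_k\geq\lambda^{-14}}z_k\Big)d\beta\lesssim V\log\lambda\int_{\cB''}G\,d\beta.\label{all}
\end{gather}
\end{lem}

\begin{proof}
The function $G$ is invariant under $\beta\mapsto\beta+h$ for $h\in F^\perp$. We may therefore replace each $z_k$ and $u_k$ by its average over $h$ in a small fixed ball of $F^\perp$, at the cost of enlarging $\cB'$ to $\cB''$. The average of $z_k$ is $O(\eta/D_k)$, which proves \eqref{one}.

If $D_k\sim\Delta\geq\lambda$, this average vanishes unless $|Q(k)-E|\lesssim\Delta$. There are $O(\lambda^{d-2}\Delta)$ such $k$, by comparison with the volume. As $u_k\leq z_k$, each dyadic $\Delta$ contributes $O(V)$ to \eqref{all}.

Each term of \eqref{all} with $D_k\leq\lambda$ has average $O(\eta\lambda^{15})$. By Lemma~\ref{near}, their sum is $O(V)$.
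\end{proof}

We apply this lemma at most $n$ times in succession, along a fixed chain of balls between $\cB$ and $2\cB$. By \eqref{all}, a factor $\Gamma$ costs $V\log\lambda$. So does the sum of $z_k$ over those $k$ which extend a given independent set to a larger one.

\begin{lem}\label{main}
We have $\int\omega\Phi_n\,d\beta\lesssim(\log\lambda)^nV^{n/2}$.
\end{lem}

\begin{proof}
Suppose that a point $k$ occurs exactly once in an admissible tuple. There is a unit vector $h$, orthogonal to the images under $\nu$ of the other entries, with $h\cdot\nu(k)\geq\lambda^{-14}$. On a line of direction $h$, the other factors are constant. The factor $X_k$ is supported in an interval of length $O(1/\lambda)$, and its moments vanish up to order $dn$. By Taylor's formula for $\omega$, the tuple contributes $O(\lambda^{-dn})$. All such tuples together contribute $O(1)$.

The remaining tuples have at most $n/2$ distinct entries. For them, use $|X_k|\lesssim z_k$ and \eqref{all}.
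\end{proof}

\subsection{Counting dependent tuples}

\begin{prop}\label{err}
We have $\int_\cB\mathcal E\,d\beta\lesssim(\log\lambda)^nV^n\lambda^{-d}$.
\end{prop}

\begin{proof}
\underline{Step 1: reduction.} If two distinct points of $\Omega$ have proportional images under $\nu$, they are themselves proportional. Then $|Q(k)-Q(k')|\gtrsim1$, so $z_kz_{k'}=0$.

Since $z_k\leq2$ and $\Gamma\geq1$, it is therefore enough to consider tuples $(k_1,\dots,k_j)$, with $j\leq n$, having the following properties. No two of the $\nu(k_i)$ are proportional, the first $j-1$ entries are independent, and there are real numbers $t_i$ with
\begin{equation}\label{rel}
\Big|\sum t_i\nu(k_i)\Big|<\lambda^{-14},\qquad\max|t_i|=1.
\end{equation}
For a family $\cF$ of such tuples, put
\[
I(\cF)=\int_\cB\Gamma^{n-j}\sum_{\cF}z_{k_1}\cdots z_{k_{j-1}}\,d\beta.
\]
We must bound this when $\cF$ consists of all these tuples.

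Say that $\cF$ has \emph{type} $(s,\Delta)$ if there are $s$ positions such that, given the other entries, the entries in these positions can be chosen in $O(\lambda^{sd-\Delta})$ ways. In that case
\begin{equation}\label{type}
I(\cF)\lesssim(\log\lambda)^nV^{n-1}\lambda^{d+16s-\Delta}.
\end{equation}
To see this, first remove $\Gamma^{n-j}$ by \eqref{all}. Let $s'$ be the number of the $s$ positions which differ from $j$. Remove the corresponding factors $z_{k_i}$ by \eqref{one}, at a cost $(V\lambda^{16-d})^{s'}$. These entries, together with $k_j$, can be chosen in $O(\lambda^{(s'+1)d-\Delta})$ ways. Finally, sum over the remaining $j-1-s'$ entries by \eqref{all}.

Thus a union of $O(\mathcal T)$ families of type $(s,\Delta)$ is acceptable provided that
\begin{equation}\label{budget}
\mathcal T\lambda^{2d+16s-\Delta}\lesssim V.
\end{equation}

We also use the following consequence of Cramer's rule. If $m$ integer vectors of size $O(\lambda^2)$ are linearly independent, then any combination of them with $\max|t_i|=1$ has norm $\gtrsim\lambda^{2-2m}$.

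\step{Step 2: generic tori, few large coefficients.}
For $l=1,2,3$, let $T_l=\{i:|t_i|>\lambda^{-7-2l}\}$. By \eqref{rel},
\begin{equation}\label{Tl}
\sum_{i\in T_l}t_i\nu(k_i)=O(\lambda^{-5-2l}).
\end{equation}
Suppose that $\#T_1\leq4$. Then the $\nu(k_i)$ with $i\in T_1$ are linearly dependent, so $j\in T_1$. By Lemma~\ref{ver}, these are the images of exactly four points, which lie in a plane through the origin. After relabelling, the points are $k_1,k_2,k_3,k_j$. Removing $\Gamma^{n-j}$ and the other entries by \eqref{all} costs $(V\log\lambda)^{n-4}$.

Let $H\lesssim\lambda^2$ be the covolume of the lattice in this plane. The plane contains $O(\lambda^2/H)$ points of $\Omega$. As a function of the restriction of $Q$ to the plane, the map $(Q(k_1),Q(k_2),Q(k_3))$ has Jacobian comparable to
\[
|k_1\wedge k_2|\,|k_1\wedge k_3|\,|k_2\wedge k_3|\geq H^3.
\]
Hence $\int_{2\cB}z_{k_1}z_{k_2}z_{k_3}\lesssim\eta^3H^{-3}$. By Theorem~\ref{rogers}, there are $O(H^d)$ planes with covolume $\sim H$. The sum over the four points is therefore
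\[
\lesssim\sum_{H\lesssim\lambda^2\text{ dyadic}}H^d(\lambda^2/H)^4\eta^3H^{-3}\lesssim\lambda^{2d-6}\eta^3=V^3\lambda^{-d},
\]
which is acceptable.

\step{Step 3: generic tori, many large coefficients.}
Suppose that $\#T_1\geq5$. If $\#T_2\leq d/20$, take $l=2$ and $s=3$. Otherwise take $l=3$ and $s=\lceil d/40\rceil$. In both cases, $T_{l-1}$ contains a set $P$ of $s$ positions whose coefficients have the same sign. These coefficients exceed $\tau=\lambda^{-5-2l}$ in absolute value.

Round the $t_i$ with $i\in T_l$ to multiples of $\lambda^{-13}$, which preserves \eqref{Tl}. Sort the tuples according to $T_l$, $P$ and the rounded values. This gives $O(\lambda^{13d/20})$ families if $l=2$, and $O(\lambda^{13n})$ families if $l=3$.

Consider two tuples $(k_i)$ and $(k_i')$ in one family which agree outside $P$. Let $x$ be a unit vector orthogonal to the $k_i$ with $i\in P$. Subtract the two relations \eqref{Tl} and evaluate on $x\otimes x$. We obtain
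\[
\sum_{i\in P}|t_i|(k_i'\cdot x)^2\lesssim\tau.
\]
So each $k_i'$ with $i\in P$ lies within $O(1)$ of a fixed space of dimension at most $s$, which leaves $O(\lambda^s)$ choices for it. The family therefore has type $(s,s(d-s))$.

Condition \eqref{budget} now follows from
\[
\tfrac{13}{20}d+2d+48\leq3(d-3)\quad(l=2),\qquad13n+2d+16s\leq s(d-s)\quad(l=3).
\]
Both inequalities hold for large $d$.

\step{Step 4: rectangular tori, few large coefficients.}
At least three of the $|t_i|$ exceed $\lambda^{-5}$. Otherwise, at most two vectors $\nu(k_i)$ would satisfy a relation with error $O(\lambda^{-3})$, and would be proportional. So two of these coefficients, say $t$ and $t'$, have the same sign.

Suppose that at most seven of the $|t_i|$ exceed $\lambda^{-10}$. Round these to multiples of $\lambda^{-10}$ and drop the others. This gives $O(\lambda^{70})$ families, in which the relation holds up to $O(\lambda^{-8})$.

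Fix all entries except the two with coefficients $t,t'$. In each coordinate we must then solve
\[
tx^2+t'x'^2=\text{const}+O(\lambda^{-8}).
\]
The points $(x^2,x'^2)$ lie in a rectangle of area $O(\lambda^{-1})$, so they are collinear. If there are at least two of them, the line has negative slope. Hence $ax^2+bx'^2=h$ for fixed positive integers $a,b,h\leq\lambda^{O(1)}$, and there are $O(\lambda^\epsilon)$ solutions.

The type is $(2,2d-\epsilon)$, and the left side of \eqref{budget} is $\lambda^{102+\epsilon}\leq V$.

\step{Step 5: rectangular tori, many large coefficients.}
We first prove a counting bound. For $\tau>0$, let $\cN(t,t')$ be the number of pairs of integers $|y|,|y'|\leq C'\lambda^2$ with $|ty+t'y'|\leq\tau$, where $C'=2C^2$. We claim that, for all real $a_1,\dots,a_8$ and $\xi$,
\begin{equation}\label{eight}
\#\Big\{x\in(\Z\cap[0,C\lambda])^8:\Big|\sum a_ix_i^2-\xi\Big|\leq\tau\Big\}\lesssim\lambda^{4+\epsilon}\prod_{i=1}^4\cN(a_{2i-1},a_{2i})^{1/4}.
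\end{equation}
Let $g(\alpha)=\sum_{0\leq x\leq C\lambda}e(\alpha x^2)$. Using a band-limited majorant and H\"older's inequality, the left side is
\[
\lesssim\prod_{i=1}^4\Big(\tau\int_{|\alpha|\leq1/\tau}|g(a_{2i-1}\alpha)g(a_{2i}\alpha)|^4\,d\alpha\Big)^{1/4}.
\]
Now majorize the cutoff in $\alpha$ by a band-limited function, and expand. Since $x_1^2+x_2^2-x_3^2-x_4^2=y$ has $O(\lambda^{2+\epsilon})$ solutions for each $y$, we obtain \eqref{eight}. Note that $\cN(t,t')\lesssim\lambda^2$ if $|t|>\tau$.

Suppose that at least eight of the $|t_i|$ exceed $\lambda^{-10}$. Changing signs, we may assume that one coefficient equals $1$. We apply \eqref{eight} in each coordinate, with $\tau\lesssim\lambda^{-11}$. The first pair consists of the coefficient $1$ and another coefficient $t$, chosen below. The other three pairs are made of further coefficients exceeding $\lambda^{-10}$. This gives $O(\lambda^{11/2+\epsilon}\cN(1,t)^{1/4})$ solutions per coordinate. There are two cases.

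\begin{itemize}
\item Some coefficient $t$ is at distance more than $\lambda^{-13}$ from every fraction with denominator at most $C'\lambda^2$. Round all coefficients to multiples of $\lambda^{-16}$. This gives $O(\lambda^{16n})$ families, with $\tau\sim\lambda^{-14}$ and $\cN(1,t)=1$. The type is $(8,5d/2-\epsilon)$. Since $16n\leq d/2$, the left side of \eqref{budget} is at most $\lambda^{128+\epsilon}$.

\item Every coefficient is within $\lambda^{-13}$ of such a fraction. Replace the coefficients by these fractions in lowest terms, keeping the coefficient $1$. Then $\tau\sim\lambda^{-11}$. Choose $t$ to have the largest denominator $h$. The inequality $|y+ty'|\leq\tau$ forces $h\mid y'$, so $\cN(1,t)\lesssim\lambda^2/h$. For $h$ in a dyadic range there are $O(h^{2n})$ families, each of type $(8,\Delta)$ with $\lambda^\Delta=\lambda^{2d-\epsilon}h^{d/4}$. Since $2n<d/4$, the left side of \eqref{budget}, summed over dyadic $h$, is $O(\lambda^{128+\epsilon})$.
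\end{itemize}
As $V=\lambda^{130}$, both cases are acceptable.
\end{proof}

\subsection{The end of the argument}

Multiply the inequality of Lemma~\ref{sieve} by $\omega$ and integrate. By Lemma~\ref{main} and Proposition~\ref{err},
\[
\operatorname{mes}\{\beta\in\tfrac12\cB:|Y|\geq V\}\lesssim(\log\lambda)^n(V^{-n/2}+\lambda^{-d})\lesssim(\log\lambda)^n\lambda^{-d}.
\]
There are $O(\lambda^d/V)$ values $E\in\eta\Z$ with $E\sim\lambda^2$. The union of the corresponding exceptional sets has measure $O((\log\lambda)^n/V)$. By Appendix~\ref{app}, for almost every $\beta\in\frac12\cB$, all large dyadic $\lambda$ and all these $E$,
\[
\sum x_k\leq|Y|+\sum|\pi(Q(k)-E)|\lesssim V+\sum u_k.
\]

The sum $\sum u_k$ is at most $\eta\lambda^{15}$ times the number of lattice points in a shell of volume $\sim\lambda^{d-17}$. That number is $O(\lambda^{d-17})$, by Theorem~\ref{A} for generic tori and by Jarn\'ik's theorem for generic rectangular tori. Hence $\sum x_k\lesssim V$.

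This proves the theorem for shells of the chosen volume, and \eqref{cover} extends it to all $\delta$. Countably many balls $\frac12\cB$ cover the parameter space.\qed

\appendix
\section{The Borel--Cantelli arguments}\label{app}

Suppose that to each power of two $\lambda$ we attach a set of measure $O(\lambda^{-\kappa})$, where $\kappa>0$. These measures are summable, so almost every point lies in only finitely many of the sets.

Suppose instead that to each such $\lambda$ we attach $O(\log\lambda)$ nonnegative functions with bounded integrals. By Markov's inequality and the previous statement, they are almost everywhere $O(\lambda^\epsilon)$, with a constant depending on the point. Taking a sequence $\epsilon\to0$ makes the exceptional set independent of $\epsilon$.

\end{document}
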